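\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\g}{\gamma}
\newcommand{\e}{\eta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{A short proof of local existence for $\al$-patches\\ and QG sharp fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Gancedo's theorem on the $\al$-patch equations in $H^k$, $k\geq3$:
local existence for $0<\al\leq 1$, and uniqueness for $\al<1$. The energy estimate is reduced, for all
$k$ at once, to the one for a linear transport equation. For the QG front, $\al=1$, we solve an
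unconstrained scalar equation for the tangent angle, so that the ordinary Galerkin method applies.
\end{abstract}

\section{Introduction}

The active scalar equations
\begin{equation}\label{system}
\theta_t+u\cdot\nabla\theta=0,\qquad u=\nabla^{\bot}\psi,\qquad \theta=-(-\Delta)^{1-\al/2}\psi
\qquad\mbox{in }\R^2
\end{equation}
join the 2-D Euler equation, $\al=0$, to the QG equation, $\al=1$, a model for the formation of
temperature fronts \cite{CMT}. A patch is a weak solution that is constant on each side of a moving
closed curve. The basic question is whether this curve keeps its regularity.

For the Euler equation it does so for all time, by the work of Chemin \cite{Ch} and of Bertozzi and
Constantin \cite{BC}. Local existence of periodic $C^\infty$ fronts is due to Rodrigo \cite{R} for
$\al=1$, and to C\'ordoba, Fontelos, Mancho and Rodrigo \cite{CFMR} for $0<\al<1$. Gancedo \cite{G}
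then obtained local existence for closed curves in $H^k$, $k\geq3$, for $0<\al\leq1$, with uniqueness
when $\al<1$. Uniqueness for $\al=1$ came later \cite{CCG}.

The proof in \cite{G} has three parts. The equation is differentiated three times and the resulting
integrals are estimated one by one. A differential inequality is found for the arc-chord constant.
Finally the equation is regularized. For $\al=1$ the estimates require a parametrization of constant
speed, and a regularization with two parameters is designed to respect this constraint.

Later work in the same formulation has reached rougher curves: $H^2$ for $\al<1$ \cite{GP}, and
$H^{2+s}$ \cite{GNP} and recently $H^2$ \cite{CS} for $\al=1$. Maga\~na \cite{M} extends the term by
term argument to a class of locally integrable kernels. Jeon and Zlato\v{s} \cite{JZ} work with
unparametrized curves when $\al\leq1/3$, and fronts that are graphs can be treated by paradifferential
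methods (see \cite{AA}).

Our purpose is a simpler proof of the two theorems of \cite{G}; we do not try to lower the regularity.
We symmetrize the energy before taking any derivative. For each fixed increment of the parameter, what
remains is the energy of a transport equation, and only two norms of the kernel have to be bounded.
For $\al=1$ we take the tangent angle as the unknown. Its equation makes sense whether or not the curve
closes, and closedness is automatic when the curve is recovered. There is then no constraint to
preserve, and the tangential velocity enters as an ordinary transport term. In both cases the solution
is a limit of Fourier truncations which stay $C^1$-close to the initial curve, so no evolution
inequality for the arc-chord constant is needed. We use only the basic calculus of $H^k(\T)$ and the
theorems of Peano and Arzel\`a--Ascoli.

The ingredients have earlier sources. The symmetrization is applied in \cite{G} to the $L^2$ norm and
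to the terms of highest order. The angle and length variables are those of Hou, Lowengrub and Shelley
\cite{HLS}. Ambrose \cite{A} used them to prove well-posedness for vortex sheets with surface tension,
and Kiselev and Luo \cite{KiL} used the related curvature equation to prove ill-posedness of
$\al$-patches in other spaces. The cancellation in \eqref{key} goes back to \cite{G}, and its algebraic
form is taken from \cite[Section 2.1]{GNP}. Lemmas \ref{transport} and \ref{galerkin}, which we prove,
are versions of standard tools \cite{KP,KL,MB}.

Two points about the statements in \cite{G} need comment. First, the solution class is printed there as
$C^1([0,T];H^k)$. This has to be read as $C([0,T];H^k)$ with a less regular time derivative, which is
the class used in \cite{CCG,M}; Section 6 shows that the literal reading is false. Second, for $\al=1$
the initial curve is parametrized with constant speed. This normalization is made in \cite{G} just before
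the theorem and is used throughout its proof. We write it into the statement.

\section{The contour equations}

Let $\T=\R/2\pi\Z$, and identify $\R^2$ with $\mathbb{C}$, so that $a\cdot b=\mathrm{Re}\,(a\bar b)$. A
prime denotes $\partial_\g$. For $|\e|\leq\pi$ we put
$$
\delta f(\g)=f(\g)-f(\g-\e),\qquad Mf(\g)=\int_0^1f(\g-\rho\e)\,d\rho,\qquad\mbox{so that}\quad
\delta f=\e\,Mf'.
$$
All integrals in $\e$ are over $[-\pi,\pi]$. For a closed curve $x:\T\to\R^2$ let
$$
V_\al(x)=\int\frac{\delta x'}{|\delta x|^{\al}}\,d\e .
$$
The contour equation of \cite{G} for $0<\al<1$ is
\begin{equation}\label{alpha}
x_t=\kappa V_\al(x),\qquad x(\cdot,0)=x_0,
\end{equation}
where the real constant $\kappa$ is proportional to the jump of $\theta$. For $\al=1$ the constant is
normalized to one, and a tangential term is added:
\begin{equation}\label{QG}
x_t=V_1(x)+\la x',\qquad x(\cdot,0)=x_0,
\end{equation}
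\begin{equation}\label{lambda}
\la(\g)=\frac{\g+\pi}{2\pi}\int_{-\pi}^{\pi}\frac{x'\cdot V_1(x)'}{|x'|^2}\,d\xi
-\int_{-\pi}^{\g}\frac{x'\cdot V_1(x)'}{|x'|^2}\,d\xi .
\end{equation}
The arc-chord quantity is
$$
F(x)(\g,\e)=\frac{|\e|}{|\delta x|}=\frac1{|Mx'|},
$$
where the last expression also covers $\e=0$. Solutions are always understood to have $F(x)$ bounded.
By compactness, a $C^1$ curve has $F(x)<\infty$ everywhere exactly when $|Mx'|$ has a positive lower
bound. Since $|Mf|\leq\|f\|_{L^\infty}$, such a bound survives uniformly small changes of $x'$.

We use the norms $\|f\|_s^2=\sum_n(1+|n|)^{2s}|\hat f(n)|^2$ on $H^s=H^s(\T)$, the interpolation
inequality between them, and the bounds
\begin{equation}\label{basic}
\|Mf\|_s\leq\|f\|_s,\qquad \|\delta f\|_s\leq2\|f\|_s,\qquad \|\delta f\|_s\leq|\e|\,\|f\|_{s+1}.
\end{equation}
We also recall three standard facts. One has $\|f\|_{L^\infty}\leq\|\hat f\|_{\ell^1}\leq C\|f\|_1$. The
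space $H^s$ is an algebra for $s\geq1$. If $j\geq1$ is an integer and $\Phi$ is smooth near a compact
set $E$, then $f\mapsto\Phi(f)$ is bounded and Lipschitz in $H^j$ on every bounded set of $E$-valued
functions in $H^j$.

\section{Energy estimates and Galerkin approximation}

Fix an integer $m\geq2$. For $N=0,1,2,\dots$ define an inner product on $L^2$ by
$$
\ip{f}{h}_N=\mathrm{Re}\sum_n w(n)^2\hat f(n)\overline{\hat h(n)},\qquad w(n)=(1+\min\{|n|,N\})^m .
$$
For $N=0$ this is the $L^2$ product, and $\ip ff_N$ increases to $\|f\|_m^2$ as $N\to\infty$. If $h$ is a
trigonometric polynomial of degree at most $N$, then $\ip fh_N$ is the $H^m$ product. Constants will
never depend on $N$ or $\e$.

\begin{lemma}\label{sym}
If $\e\mapsto f_\e$ is integrable with values in $L^2$ and $f_{-\e}(\g-\e)=-f_\e(\g)$, then
$$
\Big\langle\int f_\e\,d\e,\,h\Big\rangle_N=\frac12\int\ip{f_\e}{\delta h}_N\,d\e,\qquad h\in L^2 .
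$$
\end{lemma}

Proof: The product is translation invariant, so $\ip{f_{-\e}}h_N=-\ip{f_\e}{h(\cdot-\e)}_N$. Add
$\ip{f_\e}h_N$ and integrate. \fin

The hypothesis says that $f_\e$ changes sign when the points $\g$ and $\g-\e$ are exchanged. This
property passes from $f_\e$ to $f_\e'$.

\begin{lemma}\label{transport}
If $a,h\in H^m$ and $a$ is real, then
$$
|\ip{ah'}h_N|\leq C_m\big(\|a'\|_1\|h\|_m+\|a'\|_{m-1}\|h\|_2\big)\|h\|_m .
$$
\end{lemma}

Proof: Let $\Lambda$ be the Fourier multiplier with symbol $w$, and write
$\Lambda(ah')=a(\Lambda h)'+R$. An integration by parts gives
$$
\ip{ah'}h_N=-\tfrac12\ip{a'\Lambda h}{\Lambda h}_0+\ip R{\Lambda h}_0,
$$
and $\|\Lambda h\|_0\leq\|h\|_m$. Moreover $\hat R(n)=\sum_p(w(n)-w(p))\,\hat a(n-p)\,\widehat{h'}(p)$,
and by the mean value theorem
$$
|w(n)-w(p)|\leq C|n-p|\big((1+|p|)^{m-1}+(1+|n-p|)^{m-1}\big).
$$
Young's inequality and $\|\hat f\|_{\ell^1}\leq C\|f\|_1$ now give
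$\|R\|_0\leq C(\|a'\|_1\|h'\|_{m-1}+\|a'\|_{m-1}\|h'\|_1)$. \fin

In the next lemma the functions may be all real or all complex valued.

\begin{lemma}\label{galerkin}
Let $v_0\in H^m$ and $r>0$, and give the set
$$
B=\{v\in H^m:\ \|v\|_m\leq\|v_0\|_m+1,\ \ \|v-v_0\|_{m-1}\leq r\}
$$
the topology of $H^{m-1}$. Suppose that $W:B\to L^2$ is continuous and that
\begin{equation}\label{energy}
|\ip{W(v)}v_N|\leq K\qquad\mbox{for all $v\in B$ and all $N$.}
\end{equation}
Then for some $T>0$ the problem $v_t=W(v)$, $v(0)=v_0$, has a solution
$v\in C([0,T];H^m)\cap C^1([0,T];L^2)$ with values in $B$.
\end{lemma}

Proof: The set $B$ is compact, so $W$ is bounded. Let $P_N$ be the projection onto the frequencies
$|n|\leq N$, with $N$ so large that $\|P_Nv_0-v_0\|_{m-1}\leq r/2$. By Peano's theorem the finite
dimensional system
$$
v^N_t=P_NW(v^N),\qquad v^N(0)=P_Nv_0,
$$
has a solution, which continues as long as both inequalities defining $B$ are strict. During that time,
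\eqref{energy} gives $\|v^N(t)\|_m^2\leq\|v_0\|_m^2+2Kt$. Also $v^N_t$ is bounded in $L^2$, so
interpolation gives
$$
\|v^N(t)-v^N(s)\|_{m-1}\leq C|t-s|^{1/m}.
$$
Hence $v^N$ stays in $B$ up to a time $T>0$ independent of $N$. By Arzel\`a--Ascoli a subsequence
converges in $C([0,T];B)$, and by dominated convergence the limit satisfies
$v(t)=v_0+\int_0^tW(v)\,ds$. Thus $v\in C^1([0,T];L^2)$.

Applied to $v$ itself, \eqref{energy} shows that $t\mapsto\ip vv_N$ is Lipschitz with constant $2K$.
Letting $N\to\infty$, the same holds for $\|v\|_m^2$. Since $v$ is bounded in $H^m$ and continuous in
$L^2$, it is weakly continuous in $H^m$. Its norm is continuous, so it is strongly continuous. \fin

\section{Existence and uniqueness for $0<\al<1$}

Here the factor $|\e|^{-\al}$ is integrable, and any parametrization can be used.

\begin{thm}\label{thmalpha}
Let $0<\al<1$, let $k\geq3$ be an integer, and let $x_0\in H^k$ satisfy $F(x_0)<\infty$. For some $T>0$,
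equation \eqref{alpha} has exactly one solution in $C([0,T];H^k)\cap C^1([0,T];H^{k-1})$.
\end{thm}

Proof: We apply Lemma \ref{galerkin} with $m=k$, $v_0=x_0$ and $W=\kappa V_\al$. Take $r$ so small that
$|Mx'|\geq c>0$ for all $x\in B$. The kernel $g=g_x=|\delta x|^{-\al}$ satisfies
$$
g=|\e|^{-\al}|Mx'|^{-\al},\qquad g'=-\frac{\al}{\e|\e|^{\al}}\,\frac{Mx'\cdot\delta x'}{|Mx'|^{\al+2}} .
$$
As $Mx'$ and $\delta x'$ are bounded in $H^{k-1}$, we have on $B$
\begin{equation}\label{kernel}
\|g\|_{k-1}\leq C|\e|^{-\al},\qquad \|g'\|_{k-1}\leq C|\e|^{-1-\al}.
\end{equation}
The formula for $g$ and the rules for products and compositions also give
\begin{equation}\label{lip}
\|V_\al(x)-V_\al(y)\|_j\leq C\|x-y\|_{j+1},\qquad x,y\in B,\quad 1\leq j\leq k-1 .
\end{equation}
The case $j=1$ shows that $W:B\to L^2$ is continuous. Since $k\geq3$, we have
$\|g'\|_1\leq\|g\|_{k-1}$ and $\|\delta x\|_2\leq C|\e|$. Therefore Lemmas \ref{sym} and \ref{transport}
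and \eqref{kernel} give
\begin{align*}
|\ip{V_\al(x)}x_N|&=\frac12\Big|\int\ip{g\,\delta x'}{\delta x}_N\,d\e\Big|\\
&\leq C\int\big(\|g'\|_1+\|g'\|_{k-1}\|\delta x\|_2\big)\,d\e\leq C\int|\e|^{-\al}d\e .
\end{align*}
This is \eqref{energy}. We obtain a solution in $C([0,T];H^k)$, and $x_t\in C([0,T];H^{k-1})$ by
\eqref{lip}.

If $x$ and $y$ are two solutions and $z=x-y$, Lemma \ref{sym} with $N=0$ and an integration by parts give
$$
\frac d{dt}\|z\|_0^2=\kappa\int\ip{g_x\delta z'+(g_x-g_y)\delta y'}{\delta z}_0\,d\e
=\kappa\int\ip{-\tfrac12g_x'\delta z+(g_x-g_y)\delta y'}{\delta z}_0\,d\e .
$$
Pointwise, $|g_x'|\leq C|\e|^{-\al}$, $|g_x-g_y|\leq C|\e|^{-1-\al}|\delta z|$ and
$|\delta y'|\leq C|\e|$. The right side is thus at most $C\|z\|_0^2$, and $z(0)=0$ forces $z=0$. \fin

\section{Existence for $\al=1$; the tangent angle}

An $H^k$ curve with finite $F$ keeps both properties when it is reparametrized with constant speed,
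because normalized arclength is an $H^k$ diffeomorphism of $\T$. The normalization in the next theorem
therefore excludes no initial front.

\begin{thm}\label{thmQG}
Let $k\geq3$ be an integer, and let $x_0\in H^k$ have constant speed and satisfy $F(x_0)<\infty$. For some
$T>0$, the system \eqref{QG}, \eqref{lambda} has a solution $x\in C([0,T];H^k)$. It belongs to
$C^1([0,T];H^s)$ for every $s<k-1$, and $|x'|$ depends only on $t$.
\end{thm}

Proof: Let $m=k-1$. We can write $x_0'=\ell_0e^{i(\nu\g+v_0)}$ with $\ell_0>0$, $\nu\in\Z$ and a real
function $v_0\in H^m$. Let $B$ be the set of real functions in Lemma \ref{galerkin}.

\medskip
\emph{The equation for the angle.} For $v\in B$ put
$$
\phi=\nu\g+v,\qquad \tau=e^{i\phi},\qquad g=\frac1{|\e|\,|M\tau|}.
$$
We take $r$ so small that $|M\tau|\geq c>0$ on $B$. We do not require $\tau$ to be the tangent of a closed
curve. Define real periodic functions $S,U,Q$ and a number $\mu$ by
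\begin{equation}\label{SU}
S+iU=\int g\,\bar\tau\,\delta\tau\,d\e=\int g\,(1-\cos\delta\phi+i\sin\delta\phi)\,d\e,
\end{equation}
$$
\mu=-\frac1{2\pi}\int_\T\phi'U\,d\g,\qquad Q(\g)=S(-\pi)+\int_{-\pi}^\g(\phi'U+\mu)\,d\xi .
$$
The functions $U$ and $Q$ will be the normal and tangential velocities. They satisfy
\begin{equation}\label{frame}
\big((Q+iU)\tau\big)'=(\mu+iW)\tau,\qquad\mbox{where}\quad W=W(v)=U'+Q\phi'.
\end{equation}
We check that Lemma \ref{galerkin} applies to this $W$.

\medskip
\emph{Bounds for the kernel.} For fixed $\e\neq0$ set
$$
[f]=\|f\|_{m-1}+|\e|\,\|f\|_m .
$$
Since $H^{m-1}$ is an algebra, the Leibniz rule gives $[fh]\leq C[f][h]$. On $B$ the functions $\tau$ and
$|M\tau|^{-1}$ are bounded in $H^m$, and $\tau-M\tau$ is an average of differences of $\tau$ with steps at
most $|\e|$. So by \eqref{basic}, and because $\sin\delta\phi=\mathrm{Im}\,(\bar\tau\delta\tau)$,
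\begin{equation}\label{sizes}
[g]\leq C|\e|^{-1},\qquad [\delta\tau]+[\tau-M\tau]+[\sin\delta\phi]\leq C|\e| .
\end{equation}
Now $(M\tau)'=\delta\tau/\e$, and $|\tau|=1$ implies $\tau\cdot\delta\tau=\frac12|\delta\tau|^2$. Hence
\begin{equation}\label{key}
g'=-\e\,g^3\,M\tau\cdot\delta\tau=\e\,g^3\,\big(\tau-M\tau-\tfrac12\delta\tau\big)\cdot\delta\tau,
\qquad\mbox{and so}\qquad [g']\leq C .
\end{equation}

\medskip
\emph{Continuity of $W$.} By \eqref{sizes} we have $[g\bar\tau\delta\tau]\leq C$, so interpolation gives
$$
\|g\,\bar\tau\,\delta\tau\|_{m-\ep}\leq C|\e|^{\ep-1},\qquad 0<\ep\leq1 .
$$
For fixed $\e$ the map $v\mapsto g\bar\tau\delta\tau$ is continuous from $B$ to $H^{m-1}$ and bounded in
$H^m$, hence continuous into $H^{m-\ep}$. By dominated convergence, $S$ and $U$ are bounded continuous maps
from $B$ to $H^{m-\ep}$. Then $\phi'U$ is bounded in $H^{m-1}$ and continuous into $L^2$. It follows that
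$\mu$ is continuous, and that $Q$ is bounded in $H^m$ and continuous into $H^1$, hence into $H^{m-\ep}$. In
particular $W:B\to L^2$ is continuous.

\medskip
\emph{The energy estimate.} With $a=g\cos\delta\phi$ we have
\begin{equation}\label{dU}
U'=\int(g\sin\delta\phi)'\,d\e=\int\big(a\,\delta v'+g'\sin\delta\phi\big)\,d\e .
\end{equation}
From \eqref{sizes} and \eqref{key},
\begin{equation}\label{ab}
\|a'\|_{m-1}=\|g'\cos\delta\phi-(g\sin\delta\phi)\,\delta v'\|_{m-1}\leq C,\qquad
\|g'\sin\delta\phi\|_m\leq\frac{[g'\sin\delta\phi]}{|\e|}\leq C .
\end{equation}
The kernel $g=|\int_{\g-\e}^\g\tau\,d\xi|^{-1}$ is symmetric in the points $\g$ and $\g-\e$, and
$\sin\delta\phi$ is antisymmetric. So Lemma \ref{sym} applies to \eqref{dU}, and
$$
\ip{W(v)}v_N=\frac12\int\ip{a\,\delta v'+g'\sin\delta\phi}{\delta v}_N\,d\e+\ip{Qv'}v_N+\nu\ip Qv_N .
$$
Every term is bounded on $B$, by Lemma \ref{transport}, \eqref{ab} and $\|Q\|_m\leq C$. This proves
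\eqref{energy}.

\medskip
\emph{Recovering the curve.} Lemma \ref{galerkin} gives a solution of $v_\sigma=W(v)$, $v(0)=v_0$,
continuous in $H^m$, in a time variable that we call $\sigma$. Define the speed $\ell>0$ and the physical
time $t$ by
$$
\ell_\sigma=\mu\ell,\qquad \ell(0)=\ell_0,\qquad t=\int_0^\sigma\ell .
$$
On the resulting interval $0\leq t\leq T$, identity \eqref{frame} reads
$(\ell\tau)_t=((Q+iU)\tau)'$ in $L^2$. Set
$$
x(t)=x_0+\int_0^t(Q+iU)\tau\,dt .
$$
This function is periodic in $\g$, so it is a closed curve, and $x'=\ell\tau$. It follows that
$x\in C([0,T];H^k)$, that $|x'|=\ell$, and that $F(x)=1/(\ell|M\tau|)$ is bounded. Moreover
$x_t=(Q+iU)\tau$ is continuous in $H^{m-\ep}$ for $0<\ep\leq1$.

Since $|\delta x|=\ell/g$ and $\delta x'=\ell\,\delta\tau$, formula \eqref{SU} says that
$V_1(x)=(S+iU)\tau$. Therefore \eqref{QG} holds with $\la=(Q-S)/\ell$, which vanishes at $\g=\pm\pi$.
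Differentiating \eqref{QG} in $\g$ and taking the scalar product with $x'/|x'|^2$, we find
$$
\la'+\frac{x'\cdot V_1(x)'}{|x'|^2}=\frac{\ell_t}{\ell}.
$$
The right side does not depend on $\g$. Together with $\la(\pm\pi)=0$, this gives \eqref{lambda}. \fin

\section{The regularity in time}

This section is not used in the proofs. It shows that neither theorem can hold in the class
$C^1([0,T];H^k)$, because the initial velocity need not belong to $H^k$.

Let $0<\al<1$ and $\kappa\neq0$. Choose $x\in H^k$ with $F(x)<\infty$ such that $x'$ is not $H^k$ on any
neighborhood of $0$. Take a short closed interval to the right of $0$ on which $|x(\xi)-x(0)|$ increases
strictly. Let $y=x\circ\chi$, where $\chi\neq\mathrm{id}$ is a smooth diffeomorphism of $\T$ that moves
only points of this interval, and moves them to the right. The line integral
$\int_\T|p-x(\xi)|^{-\al}x'(\xi)\,d\xi$ is the same for $x$ and $y$. Hence, for $\g$ near $0$,
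$$
V_\al(y)-V_\al(x)=G(x)\,x',\qquad G(p)=\int_\T\big(|p-y(\xi)|^{-\al}-|p-x(\xi)|^{-\al}\big)\,d\xi .
$$
The function $G$ is smooth and negative near $x(0)$. So $V_\al(x)$ and $V_\al(y)$ cannot both belong to
$H^k$.

Let $\al=1$, with the notation of Section 5, and put $Lv=\int|\e|^{-1}\delta v\,d\e$. The symbol of $L$ is
$\int|\e|^{-1}(1-\cos n\e)\,d\e$, which tends to infinity with $|n|$. Both $|M\tau|$ and $\cos\delta\phi$
are $1+O(|\e|)$, so $a-|\e|^{-1}$ is uniformly bounded, and by \eqref{ab} it is bounded in $H^m$. Then
\eqref{dU} gives $U-Lv\in H^m$. Take $\nu=1$ and a $\pi$-periodic $v_0$, small in $H^m$, with
$Lv_0\notin H^m$. Since $\tau(\g+\pi)=-\tau(\g)$, a primitive $x_0$ of $\tau$ is a closed curve. It is
$C^1$-close to a circle, so $F(x_0)<\infty$. For any solution of \eqref{QG} starting at $x_0$, the initial
normal velocity $x_t\cdot i\tau=U$ is not in $H^m$. Thus $x_t(\cdot,0)\notin H^{k-1}$, and the range
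$s<k-1$ in Theorem \ref{thmQG} is sharp.

\begin{thebibliography}{99}

\bibitem{AA} A. Ai and O.-N. Avadanei. Well-posedness for the surface quasi-geostrophic front equation.
arXiv:2212.00117.

\bibitem{A} D. M. Ambrose. Well-posedness of vortex sheets with surface tension. \emph{SIAM J. Math.
Anal.} 35 (2003), 211--244.

\bibitem{BC} A. L. Bertozzi and P. Constantin. Global regularity for vortex patches. \emph{Comm. Math.
Phys.} 152 (1993), 19--28.

\bibitem{Ch} J.-Y. Chemin. Persistance de structures g\'eom\'etriques dans les fluides incompressibles
bidimensionnels. \emph{Ann. Sci. \'Ecole Norm. Sup.} 26 (1993), 517--542.

\bibitem{CS} S. Chen and Y. Sun. On SQG patches with $H^2$ regularity. arXiv:2611.31923.

\bibitem{CMT} P. Constantin, A. J. Majda and E. Tabak. Formation of strong fronts in the 2-D
quasigeostrophic thermal active scalar. \emph{Nonlinearity} 7 (1994), 1495--1533.

\bibitem{CCG} A. C\'ordoba, D. C\'ordoba and F. Gancedo. Uniqueness for SQG patch solutions.
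\emph{Trans. Amer. Math. Soc. Ser. B} 5 (2018), 1--31.

\bibitem{CFMR} D. C\'ordoba, M. A. Fontelos, A. M. Mancho and J. L. Rodrigo. Evidence of singularities for
a family of contour dynamics equations. \emph{Proc. Natl. Acad. Sci. USA} 102 (2005), 5949--5952.

\bibitem{G} F. Gancedo. Existence for the $\al$-patch model and the QG sharp front in Sobolev spaces.
\emph{Adv. Math.} 217 (2008), 2569--2598. We refer to Theorems 4.1 and 5.1 of arXiv:math/0701447.

\bibitem{GNP} F. Gancedo, H. Q. Nguyen and N. Patel. Well-posedness for SQG sharp fronts with unbounded
curvature. arXiv:2105.10982.

\bibitem{GP} F. Gancedo and N. Patel. On the local existence and blow-up for generalized SQG patches.
arXiv:1811.00530.

\bibitem{HLS} T. Y. Hou, J. S. Lowengrub and M. J. Shelley. Removing the stiffness from interfacial flows
with surface tension. \emph{J. Comput. Phys.} 114 (1994), 312--338.

\bibitem{JZ} J. Jeon and A. Zlato\v{s}. Well-posedness and finite time singularity for touching g-SQG
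patches on the plane. arXiv:2509.01687.

\bibitem{KL} T. Kato and C. Y. Lai. Nonlinear evolution equations and the Euler flow. \emph{J. Funct.
Anal.} 56 (1984), 15--28.

\bibitem{KP} T. Kato and G. Ponce. Commutator estimates and the Euler and Navier--Stokes equations.
\emph{Comm. Pure Appl. Math.} 41 (1988), 891--907.

\bibitem{KiL} A. Kiselev and X. Luo. The $\al$-SQG patch problem is illposed in $C^{2,\beta}$ and
$W^{2,p}$. arXiv:2306.04193.

\bibitem{M} M. Maga\~na. Unified theory for regularity persistence of vortex patch boundaries.
arXiv:2608.02033.

\bibitem{MB} A. J. Majda and A. L. Bertozzi. \emph{Vorticity and Incompressible Flow}. Cambridge
University Press, 2002.

\bibitem{R} J. L. Rodrigo. On the evolution of sharp fronts for the quasi-geostrophic equation.
\emph{Comm. Pure Appl. Math.} 58 (2005), 821--866.

\end{thebibliography}

\end{document}
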